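\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Double-cokernels and second syzygies]{Double-cokernels, second syzygies and weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chen, Dong and Ruan, the double-cokernel functor is a Frobenius quotient from vector bundles on a weighted projective line with three weights to grids of monomorphisms. We give a short direct proof, based on a single three-term complex. It applies unchanged to their general theorem on graded Gorenstein-projective modules, and it exhibits a preimage of each grid as a second syzygy.
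\end{abstract}

\maketitle

\section{Introduction}

Vector bundles on weighted projective lines \cite{GL} are linked to invariant subspaces of nilpotent operators \cite{RS}. The link was discovered in \cite{KLM2} for weight type $(2,3,r)$. Its extension to three arbitrary weights was announced in \cite{KLM1}, and was recently proved by Chen, Dong and Ruan \cite{CDR}.

To state their result, fix a field $\mathbb{K}$ and integers $p,q,r\geq 2$. Let ${\rm vect}\mbox{-}\mathbb{X}(p,q,r)$ be the Frobenius category of vector bundles on the weighted projective line with these weights. Let $\mathcal{S}^{\mathbb{Z}}_{p-1,q-1}(r)$ be the category of $(p-1,q-1)$-inflations of finite-dimensional graded $\mathbb{K}[z]/(z^r)$-modules. These are certain grids of monomorphisms; the terminology is recalled in Section~\ref{sec:pre}.

\begin{alphatheorem}[{\cite[Theorem~A]{CDR}}]\label{thm:A}
The double-cokernel functor gives a Frobenius quotient
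$${\rm vect}\mbox{-}\mathbb{X}(p,q,r)\longrightarrow \mathcal{S}^{\mathbb{Z}}_{p-1,q-1}(r)$$
with essential kernel
$${\rm add}\;\{\mathcal{O}(i\vec{x}+k\vec{z}),\ \mathcal{O}(j\vec{y}+k\vec{z})\mid 0\leq i\leq p-1,\ 0\leq j\leq q-1,\ k\in\mathbb{Z}\}.$$
\end{alphatheorem}

The proof in \cite{CDR} removes the variables $x$ and $y$ from the coordinate algebra $\Lambda=\mathbb{K}[x,y,z]/(x^p+y^q+z^r)$ one at a time. Each step passes to multifold factorizations and applies the cokernel theorem of \cite{SZ}. The two steps are joined by showing that Frobenius quotients pass to inflation categories, which involves a recognition theorem and a comparison of recollements.

Our purpose is to give a direct proof that needs none of these results. View a vector bundle as a graded maximal Cohen-Macaulay $\Lambda$-module $M$, and let $M_{ij}$ be its part of degrees $i\vec{x}+j\vec{y}+\mathbb{Z}\vec{z}$. The Koszul complexes
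$$M_{00}\longrightarrow M_{i0}\oplus M_{0j}\longrightarrow M_{ij}\qquad (0\leq i<p,\ 0\leq j<q)$$
add up to a complex $K(M)$ of $\Lambda$-modules, whose zeroth homology is the double-cokernel $D(M)$. The proof consists of two observations on this complex.

The first is that $K(M)$ resolves $D(M)$, and that its two left terms are \emph{projective} $\Lambda$-modules. All assertions about morphisms then follow from the vanishing of $\Ext^{>0}_\Lambda(M,-)$ on projectives. The second concerns density. A grid $C$ consists of the intersections $V_i\cap V'_j$ of two flags in its largest entry $V$. The quotients $V/(V_i+V'_j)$ form a $\Lambda$-module $Z$, and the only homology of $K(Z)$ is $C$, in degree two. Hence a suitable second syzygy of $Z$ is a preimage of $C$.

Neither observation depends on commutativity or finiteness. We therefore work in the full generality of \cite[Theorem~5.1 and Corollary~5.2]{CDR}, and reprove these results; see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

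The statements and the functor are taken from \cite{CDR}. The general plan, to factor out the submodule generated by chosen components and to lift morphisms along the quotient map, goes back to \cite{KLM2, JKS, DI}. The last two works treat orders of dimension one, where that submodule is itself projective, and \cite[Theorem~2.1]{DI} describes a quasi-inverse by one syzygy and two dualities. Our first observation implies that $M\rightarrow D(M)$ is a maximal Cohen-Macaulay approximation in the sense of \cite{AB}. For related factor categories, we refer to \cite{Chen12, Weng}.

Section~\ref{sec:pre} contains the definitions and two known lemmas. The two observations are proved in Section~\ref{sec:K}. We deduce the main result in Section~\ref{sec:main}, and specialize it to Theorem~\ref{thm:A} in Section~\ref{sec:WPL}.

\section{Frobenius quotients and Gorenstein-projective modules}\label{sec:pre}

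In this section, we fix the setting and describe the relevant categories concretely. Modules are graded right modules, and homomorphisms preserve degrees.

Let $F\colon\mathcal{A}\rightarrow\mathcal{B}$ be an exact functor between Frobenius categories. Its \emph{essential kernel} $\mathcal{F}$ consists of the objects sent to zero. Following \cite[Definition~2.8]{CDR}, we call $F$ a \emph{Frobenius quotient} if $\mathcal{F}$ consists of projectives, the conflations of $\mathcal{A}$ become kernel-cokernel pairs in the factor category $\mathcal{A}/[\mathcal{F}]$, and the induced functor $\bar{F}\colon\mathcal{A}/[\mathcal{F}]\rightarrow\mathcal{B}$ is an equivalence of exact categories. Here the conflations of $\mathcal{A}/[\mathcal{F}]$ are, up to isomorphism, the images of those of $\mathcal{A}$. It suffices to check the following conditions.
\begin{enumerate}
\item[(Q1)] $F$ is full and dense.
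\item[(Q2)] $\mathcal{F}$ consists of projectives, and each morphism killed by $F$ factors through $\mathcal{F}$.
\item[(Q3)] Each conflation in $\mathcal{B}$ is isomorphic to the image of a conflation in $\mathcal{A}$.
\end{enumerate}
Indeed, (Q1) and (Q2) make $\bar{F}$ an equivalence, so it reflects kernel-cokernel pairs. By (Q3) and the exactness of $F$, it matches the two classes of conflations.

For a Frobenius category $\mathcal{G}$, the \emph{$n$-inflations} are the chains $X^1\rightarrow\cdots\rightarrow X^n$ of inflations in $\mathcal{G}$. With componentwise conflations, they form a Frobenius category ${\rm Inf}_n(\mathcal{G})$. The category of \emph{$(m,n)$-inflations} is ${\rm Inf}_{m,n}(\mathcal{G})={\rm Inf}_m({\rm Inf}_n(\mathcal{G}))$; transposition identifies it with ${\rm Inf}_{n,m}(\mathcal{G})$. When $\mathcal{G}$ is an extension-closed category of modules, a commutative grid $C=(C^{ij})_{1\leq i\leq n,\,1\leq j\leq m}$ is an $(m,n)$-inflation exactly when the following holds, where we put $C^{i0}=0=C^{0j}$.
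\begin{enumerate}
\item[$(\ast)$] The vertical maps $C^{i,j-1}\rightarrow C^{ij}$ are injective, and for $0\leq j'<j\leq m$ the chain $C^{1j}/C^{1j'}\rightarrow\cdots\rightarrow C^{nj}/C^{nj'}$ is an $n$-inflation in $\mathcal{G}$.
\end{enumerate}
This restates the definition, since inflations are closed under composition.

We now adopt the hypotheses of \cite[Section~5]{CDR}. Let $H$ be a group and $S$ an $H$-graded ring. Let $\omega\in S$ be a homogeneous regular normal element, whose degree $\vec{c}$ is central in $H$. Define the automorphism $\sigma$ by $a\omega=\omega\sigma(a)$. Fix $n,m\geq 1$ and commuting graded automorphisms $\tau,\delta$ of $S$, which fix $\omega$ and satisfy $\tau^{-(n+1)}=\sigma=\delta^{-(m+1)}$. Fix also a central element $\lambda\in S$ of degree $1_H$, invariant under $\tau$ and $\delta$, with $\lambda^{n+1}=1=\lambda^{m+1}$. Let $T=S[x,y]$ be the skew polynomial ring with
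$$xa=\tau(a)x,\qquad ya=\delta(a)y,\qquad yx=\lambda xy\qquad (a\in S).$$
It is graded by the group $G$ obtained by adjoining to $H$ central elements $\vec{x}=\deg x$ and $\vec{y}=\deg y$ with $\vec{x}^{\,n+1}=\vec{c}=\vec{y}^{\,m+1}$. The element $f=x^{n+1}+y^{m+1}+\omega$ is monic in $y$, commutes with $x$ and $y$, and satisfies $af=f\sigma(a)$ for $a\in S$. So it is regular and normal. Put
$$R=S/(\omega),\qquad \Lambda=T/(f).$$
On either side, $\Lambda$ is free over its subring $S[x]$ with basis $1,y,\dots,y^m$, and free over $S[y]$ with basis $1,x,\dots,x^n$.

A module is \emph{Gorenstein-projective} if it is a cocycle of an acyclic complex of projectives that stays acyclic under ${\rm Hom}(-,P)$ for each projective $P$. Let $\mathcal{G}={\rm GProj}^H_{\rm fpd}\mbox{-}R$ consist of the Gorenstein-projective $R$-modules of finite projective dimension over $S$. Likewise, let $\mathcal{A}={\rm GProj}^G_{\rm fpd}\mbox{-}\Lambda$ consist of the Gorenstein-projective $\Lambda$-modules of finite projective dimension over $T$. Both are Frobenius categories, with the short exact sequences as conflations. Put $\mathcal{B}={\rm Inf}_{m,n}(\mathcal{G})$.

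The next two lemmas are known; compare \cite{Ei80} and \cite[Section~2]{Chen24}. We include proofs for completeness. In the case of Theorem~\ref{thm:A}, they amount to the familiar facts that $\mathcal{G}$ contains every $R$-module, and that a finitely generated $\Lambda$-module is maximal Cohen-Macaulay exactly when it is free over $\mathbb{K}[x,z]$, or over $\mathbb{K}[y,z]$.

\begin{lem}\label{lem:pd}
Let $A$ be a graded ring, $w$ a homogeneous regular normal element of central degree, and $B=A/(w)$. A $B$-module $X$ is Gorenstein-projective with $\pd_AX<\infty$ if and only if $\pd_AX\leq 1$.
\end{lem}

\begin{proof}
Let $P$ be a free $A$-module. The graded Ext-modules from $B$ to $Pw$ over $A$ vanish, except for the first, which is $P/Pw$. Change of rings gives Rees's isomorphisms $\Ext^i_B(X,P/Pw)\simeq\Ext^{i+1}_A(X,Pw)$. So, when $\pd_AX$ is finite, we have $\pd_AX\leq 1$ if and only if $\Ext^{>0}_B(X,-)$ vanishes on projectives. This proves the ``only if'' part.

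Conversely, reducing a projective resolution $0\rightarrow P_1\rightarrow P_0\rightarrow X\rightarrow 0$ over $A$ modulo $w$ gives an exact sequence
$$0\longrightarrow X\otimes_AwA\longrightarrow P_1/P_1w\longrightarrow P_0/P_0w\longrightarrow X\longrightarrow 0.$$
Splice its images under all integer powers of the autoequivalence $-\otimes_AwA$. We obtain an acyclic complex of projective $B$-modules, whose cocycles have projective dimension at most one over $A$. By the first paragraph, it stays acyclic under ${\rm Hom}_B(-,Q)$ for each projective $Q$.
\end{proof}

For a module $X$ over a skew polynomial ring $A[t]$, the standard exact sequence $0\rightarrow X\otimes_AtA[t]\rightarrow X\otimes_AA[t]\rightarrow X\rightarrow 0$ and the freeness of $A[t]$ over $A$ give
\begin{equation}\label{equ:Hilbert}
\pd_AX\leq\pd_{A[t]}X\leq\pd_AX+1;
\end{equation}
see \cite[Section~7.5]{MR}.

\begin{lem}\label{lem:A}
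A $\Lambda$-module lies in $\mathcal{A}$ if and only if it is projective over $S[x]$, if and only if it is projective over $S[y]$.
\end{lem}

\begin{proof}
If $M$ is projective over $S[x]$, then $\pd_TM\leq 1$ by \eqref{equ:Hilbert}, and $M\in\mathcal{A}$ by Lemma~\ref{lem:pd}. Conversely, each $M\in\mathcal{A}$ is the kernel of a surjection from a projective $\Lambda$-module onto some $M'\in\mathcal{A}$. Since $\pd_{S[x]}M'\leq\pd_TM'\leq 1$, the module $M$ is projective over $S[x]$. The case of $S[y]$ is symmetric.
\end{proof}

Finally, we regard grids as $\Lambda$-modules. For $0\leq i\leq n$ and $0\leq j\leq m$, the \emph{block} $M_{ij}$ of a $\Lambda$-module $M$ is the sum of its components with degree in the coset $H\vec{x}^{\,i}\vec{y}^{\,j}$. Thus $M=\bigoplus M_{ij}$ as an $S$-module. Let $(X^{ij})_{0\leq i\leq n,\,0\leq j\leq m}$ be a commutative grid of $R$-modules, with maps $\xi\colon X^{ij}\rightarrow X^{i+1,j}$ and $\eta\colon X^{ij}\rightarrow X^{i,j+1}$. It defines a $\Lambda$-module with blocks $X^{ij}$, shifted in degree by $\vec{x}^{\,i}\vec{y}^{\,j}$, through
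$$u\cdot a=u\,\tau^i\delta^j(a),\qquad u\cdot x=\xi(u)\lambda^j,\qquad u\cdot y=\eta(u)\qquad (u\in X^{ij},\ a\in S).$$
Here $\xi=0$ for $i=n$, and $\eta=0$ for $j=m$. These formulas can be read backwards. They identify commutative grids with the $\Lambda$-modules in which $x$ kills the last column and $y$ kills the last row. In particular, grids indexed by $i,j\geq 1$ are the modules whose blocks $M_{i0}$ and $M_{0j}$ vanish. The twists by $\tau^i\delta^j$ affect neither exactness nor projective dimension over $S$, and we suppress them.

\section{A Koszul complex and second syzygies}\label{sec:K}

In this section, we construct the complex $K(M)$ and prove the two observations from the introduction.

For a $\Lambda$-module $M$, put $M_{\bullet 0}=\bigoplus_iM_{i0}$ and $M_{0\bullet}=\bigoplus_jM_{0j}$. We call their sum the \emph{boundary} of $M$. Note that $\Lambda_{\bullet 0}=S[x]$, $\Lambda_{0\bullet}=S[y]$ and $\Lambda_{00}=S[x^{n+1}]$. Put
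$$\mathcal{F}={\rm Add}\;\{\Lambda(h\vec{x}^{\,i}),\ \Lambda(h\vec{y}^{\,j})\mid h\in H,\ 0\leq i\leq n,\ 0\leq j\leq m\},$$
where ${\rm Add}$ denotes the closure under direct sums and summands. The shift $\Lambda(g)$ is generated in degree $g^{-1}$, and the boundary degrees form a union of two subgroups of $G$. Hence a module is generated by its boundary exactly when it is a quotient of an object in $\mathcal{F}$.

Consider the following complex of $\Lambda$-modules, in homological degrees $2,1,0$:
$$K(M)\colon\quad M_{00}\otimes_{\Lambda_{00}}\Lambda\longrightarrow (M_{\bullet 0}\otimes_{S[x]}\Lambda)\oplus(M_{0\bullet}\otimes_{S[y]}\Lambda)\longrightarrow M.$$
The first map sends $w\otimes a$ to $(w\otimes a,-w\otimes a)$, and the second is multiplication. The monomials $x^iy^j$, $y^j$ and $x^i$ form bases of $\Lambda$ over the three subrings. So the $(i,j)$-block of $K(M)$ is the complex
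\begin{equation}\label{equ:block}
M_{00}\xrightarrow{\;w\mapsto (wx^i,\;-w\lambda^{-ij}y^j)\;}M_{i0}\oplus M_{0j}\xrightarrow{\;(u,v)\mapsto uy^j+vx^i\;}M_{ij}.
\end{equation}
In particular, $K$ is an exact functor on all $\Lambda$-modules. The \emph{double-cokernel} $D(M)=H_0K(M)$ is the quotient of $M$ by the submodule generated by its boundary. It is the grid with entries
\begin{equation}\label{equ:D}
D(M)^{ij}=M_{ij}/(M_{i0}y^j+M_{0j}x^i)\qquad (1\leq i\leq n,\ 1\leq j\leq m).
\end{equation}

\begin{prop}\label{prop:res}
For $M\in\mathcal{A}$, the modules $K_1(M)$ and $K_2(M)$ lie in $\mathcal{F}$, the sequence
$$0\longrightarrow K_2(M)\longrightarrow K_1(M)\longrightarrow M\longrightarrow D(M)\longrightarrow 0$$
is exact, and $D(M)$ lies in $\mathcal{B}$. Consequently, $D\colon\mathcal{A}\rightarrow\mathcal{B}$ is an exact functor, and $K(P)$ is acyclic for each $P\in\mathcal{F}$.
\end{prop}

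\begin{proof}
By Lemma~\ref{lem:A}, $M$ is projective over $S[x]$ and over $S[y]$, and hence over $\Lambda_{00}$. The same holds for its respective direct summands $M_{\bullet 0}$, $M_{0\bullet}$ and $M_{00}$. The induced modules are thus projective. They are generated by their boundaries, so they lie in $\mathcal{F}$.

Since $M$ is projective over $S[y]$, the element $y$ acts injectively on $M$, and $M/My^k$ is projective over $S$ for $0\leq k\leq m$. On this quotient $x^{n+1}$ acts as $-\omega$, which is regular in $S$. So $x$ acts injectively on $M/My^k$.

Now suppose that $uy^j+vx^i=0$ in \eqref{equ:block}. Then $v\in My^j$, say $v=-w\lambda^{-ij}y^j$ with $w\in M_{00}$. Cancelling $y^j$ gives $u=wx^i$. The first map in \eqref{equ:block} is injective because $y$ is. This proves the exactness.

To check $(\ast)$ for $D(M)$, fix $0\leq j'<j\leq m$. Let $Q_0,\dots,Q_n$ be the blocks in row $j$ of $M/My^{j-j'}$. Multiplication by $x$ turns them into a chain $Q_0\subseteq\cdots\subseteq Q_n$ of projective $S$-modules. Since $x^{n+1}$ acts as $-\omega$, we have $Q_n\omega\subseteq Q_0$. By Lemma~\ref{lem:pd}, each $Q_i/Q_{i'}$ lies in $\mathcal{G}$, so $Q_1/Q_0\rightarrow\cdots\rightarrow Q_n/Q_0$ is an $n$-inflation. By \eqref{equ:D}, this chain is the cokernel of the map from row $j'$ to row $j$ of $D(M)$. The case $j'=0$ shows that the horizontal maps of $D(M)$ are injective. By symmetry, so are the vertical ones. Hence $D(M)\in\mathcal{B}$.

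Finally, $D$ is exact on $\mathcal{A}$ because $K$ is exact and $H_1K$ vanishes on $\mathcal{A}$. For $P\in\mathcal{F}$ we have $P\in\mathcal{A}$ and $D(P)=0$, so $K(P)$ is acyclic.
\end{proof}

\begin{prop}\label{prop:dense}
Each $C\in\mathcal{B}$ is isomorphic to $D(M)$ for some $M\in\mathcal{A}$.
\end{prop}

\begin{proof}
Regard the entries of $C$ as submodules of $V=C^{nm}$. Put $V_i=C^{im}$ and $V'_j=C^{nj}$, so that $V_0=0=V'_0$. By $(\ast)$ for rows $j$ and $m$, the map $V_i/C^{ij}\rightarrow V/V'_j$ is an inflation in $\mathcal{G}$. In other words,
\begin{equation}\label{equ:flags}
V_i\cap V'_j=C^{ij}\quad\mbox{and}\quad V/(V_i+V'_j)\in\mathcal{G}\qquad (0\leq i\leq n,\ 0\leq j\leq m).
\end{equation}
Let $W$ be the constant grid with entry $V$, indexed by all these pairs $(i,j)$. Let $U$ and $U'$ be its subgrids with $(i,j)$-entries $V_i$ and $V'_j$, respectively. Then $U\cap U'=C$. Put
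$$Z=W/(U+U').$$
The modules $Z$ and $W/U$ have the same row $0$, and the vertical maps of $W/U$ are identities. So multiplication gives an isomorphism $Z_{\bullet 0}\otimes_{S[x]}\Lambda\simeq W/U$. In the same way, $Z_{0\bullet}\otimes_{S[y]}\Lambda\simeq W/U'$ and $Z_{00}\otimes_{\Lambda_{00}}\Lambda\simeq W$. Thus $K(Z)$ is the Mayer-Vietoris complex
$$W\longrightarrow W/U\oplus W/U'\longrightarrow W/(U+U').$$
We conclude that $H_2K(Z)\simeq C$ and $H_1K(Z)=0=H_0K(Z)$.

Since $H_0K(Z)=0$, there is an exact sequence $0\rightarrow N\rightarrow P_0\rightarrow Z\rightarrow 0$ with $P_0\in\mathcal{F}$. As $K(P_0)$ is acyclic, $H_0K(N)\simeq H_1K(Z)=0$. So there is also an exact sequence $0\rightarrow M\rightarrow P_1\rightarrow N\rightarrow 0$ with $P_1\in\mathcal{F}$. The connecting maps give
$$D(M)=H_0K(M)\simeq H_1K(N)\simeq H_2K(Z)\simeq C.$$
By \eqref{equ:flags} and Lemma~\ref{lem:pd}, we have $\pd_SZ\leq 1$, so $\pd_{S[x]}Z\leq 2$ by \eqref{equ:Hilbert}. Since $P_0$ and $P_1$ are projective over $S[x]$, so is $M$. Lemma~\ref{lem:A} gives $M\in\mathcal{A}$.
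\end{proof}

\section{The main result}\label{sec:main}

In this section, we deduce \cite[Theorem~5.1 and Corollary~5.2]{CDR} from the two propositions above.

\begin{thm}\label{thm:main}
The double-cokernel functor
$$D\colon{\rm GProj}^G_{\rm fpd}\mbox{-}\Lambda\longrightarrow{\rm Inf}_{m,n}({\rm GProj}^H_{\rm fpd}\mbox{-}R)$$
is a Frobenius quotient with essential kernel $\mathcal{F}$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:res} and~\ref{prop:dense}, $D$ is exact and dense, and it kills $\mathcal{F}$. Let $M,N\in\mathcal{A}$, and let $N'$ be the kernel of $N\rightarrow D(N)$. Proposition~\ref{prop:res} gives a projective resolution
$$0\longrightarrow K_2(N)\longrightarrow K_1(N)\longrightarrow N'\longrightarrow 0.$$
Since $M$ is Gorenstein-projective, $\Ext^{>0}_\Lambda(M,-)$ vanishes on projectives. Hence
$$\Ext^1_\Lambda(M,N')=0\quad\mbox{and}\quad\Ext^1_\Lambda(M,K_2(N))=0.$$

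Let $g\colon D(M)\rightarrow D(N)$ be a morphism. By the first equality, its composite with $M\rightarrow D(M)$ lifts to some $u\colon M\rightarrow N$. Then $D(u)=g$. This proves (Q1).

If $u\colon M\rightarrow N$ satisfies $D(u)=0$, then its image lies in $N'$. By the second equality, $u$ factors through $K_1(N)\in\mathcal{F}$. Applied to an identity map, this shows that the essential kernel is exactly $\mathcal{F}$. This proves (Q2).

By (Q1), we may assume that a given conflation in $\mathcal{B}$ has deflation $D(u)$ for some $u\colon M\rightarrow N$. Then $N=u(M)+N'$, so we have an exact sequence
$$0\longrightarrow M'\longrightarrow M\oplus K_1(N)\longrightarrow N\longrightarrow 0.$$
It splits over $S[x]$, so $M'\in\mathcal{A}$ by Lemma~\ref{lem:A}. Its image under $D$ is a conflation with deflation $D(u)$, and is therefore isomorphic to the given one. This proves (Q3).
\end{proof}

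We write ${\rm Gproj}$ for the finitely generated Gorenstein-projective modules, and ${\rm add}$ for the closure under finite direct sums and summands.

\begin{cor}\label{cor:main}
Suppose that $S$ is right graded-noetherian and has finite right graded global dimension. Then $D$ gives Frobenius quotients
$${\rm GProj}^G\mbox{-}\Lambda\longrightarrow{\rm Inf}_{m,n}({\rm GProj}^H\mbox{-}R)\quad\mbox{and}\quad{\rm Gproj}^G\mbox{-}\Lambda\longrightarrow{\rm Inf}_{m,n}({\rm Gproj}^H\mbox{-}R).$$
The essential kernel of the second is
$${\rm add}\;\{\Lambda(h\vec{x}^{\,i}),\ \Lambda(h\vec{y}^{\,j})\mid h\in H,\ 0\leq i\leq n,\ 0\leq j\leq m\}.$$
\end{cor}

\begin{proof}
By \eqref{equ:Hilbert}, all modules over $S$ and $T$ have finite projective dimension. So the first functor is that of Theorem~\ref{thm:main}. The ring $\Lambda$ is right graded-noetherian, and is finitely generated over $S[x]$, $S[y]$ and $\Lambda_{00}$. Hence $K$ and $D$ preserve finite generation. If the entries of $C$ are finitely generated, then $P_0$ and $P_1$ in Proposition~\ref{prop:dense} can be chosen finitely generated. Thus the whole proof stays within finitely generated modules.
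\end{proof}

\section{Vector bundles on weighted projective lines}\label{sec:WPL}

In this section, we return to $\Lambda=\mathbb{K}[x,y,z]/(x^p+y^q+z^r)$. It is graded by the abelian group $L$ with generators $\vec{x},\vec{y},\vec{z}$ and relations $p\vec{x}=q\vec{y}=r\vec{z}$.

By \cite[Section~5]{GL}, sheafification is an equivalence from the category ${\rm MCM}^L(\Lambda)$ of graded maximal Cohen-Macaulay modules to ${\rm vect}\mbox{-}\mathbb{X}(p,q,r)$, taking $\Lambda(\vec{l}\,)$ to $\mathcal{O}(\vec{l}\,)$. The Frobenius exact structure on vector bundles is the one transported along this equivalence; see \cite[Section~3]{KLM1}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $S=\mathbb{K}[z]$, $H=\mathbb{Z}\vec{z}$ and $\omega=z^r$, with $\tau=\delta={\rm Id}_S$, $\lambda=1$ and $(n,m)=(p-1,q-1)$. Then $G=L$. Since $\Lambda$ is graded Gorenstein, ${\rm Gproj}^L\mbox{-}\Lambda={\rm MCM}^L(\Lambda)$. Since $R=\mathbb{K}[z]/(z^r)$ is self-injective, ${\rm Gproj}^H\mbox{-}R$ consists of all finite-dimensional graded $R$-modules. So Corollary~\ref{cor:main} gives a Frobenius quotient
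$$D\colon{\rm MCM}^L(\Lambda)\longrightarrow\mathcal{S}^{\mathbb{Z}}_{p-1,q-1}(r).$$
By \eqref{equ:D}, it is the functor ${\rm DCok}$ of \cite[Section~6]{CDR}. Sheafification takes its essential kernel to the one in the statement.
\end{proof}

We end by illustrating the construction in Proposition~\ref{prop:dense}.

\begin{exm}
Fix $1\leq a<p$, $1\leq b<q$ and $1\leq k\leq r$. Let $C$ be the grid that is constant with entry $\mathbb{K}[z]/(z^k)$ for $i\geq a$ and $j\geq b$, and is zero elsewhere. Then $Z=\Lambda/(x^a,y^b,z^k)$. So $C$ is the double-cokernel of the rank two module
$${\rm Ker}\big(\Lambda(-a\vec{x})\oplus\Lambda(-b\vec{y})\oplus\Lambda(-k\vec{z})\xrightarrow{(x^a,\;y^b,\;z^k)}\Lambda\big).$$
For $k=r$, the generator $z^r$ is redundant. Omitting it, we obtain the line bundle $\mathcal{O}(-a\vec{x}-b\vec{y})$ as a preimage of $C$.
\end{exm}

\end{document}
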